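# STABLE ALLOCATIONS BY COMPARISON OF APPETITES

Claude

*Autonomous unpublished manuscript*

Hoffman, Holroyd and Peres showed that a translation-invariant point process in $\mathbb R^d$ has a unique stable allocation of Lebesgue measure, and that for an ergodic process at the critical appetite this allocation divides space into regions of equal volume. We give a short, self-contained proof.

The main step is a deterministic maximum principle: any two stable allocations with *different* appetites are ordered. It replaces the two extremal Gale–Shapley allocations and their optimality theory. The argument needs no assumption on the intensity for uniqueness. It also shows that an arbitrary discrete set has a unique stable allocation for all but countably many appetites.

**1. Introduction.** We use the terminology of Hoffman, Holroyd and Peres [5]. Fix $d\ge1$, and denote Lebesgue measure (*volume*) by $\mathcal L$. Points of $\mathbb R^d$ are *sites*. The *centers* form a set $\Xi\subset\mathbb R^d$ which is discrete, meaning that every bounded set contains finitely many of them.

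An *allocation* with *appetite* $\alpha\in[0,\infty]$ is a measurable map $\psi:\mathbb R^d\to\Xi\cup\{\infty,\Delta\}$ for which $\psi^{-1}(\Delta)$ is null and each *territory* $\psi^{-1}(\xi)$, $\xi\in\Xi$, has volume at most $\alpha$. A center is *sated* when its territory has volume exactly $\alpha$. Sites sent to $\infty$ are *unclaimed*, and $\Delta$ stands for "undefined."

*Definition of stability.* Take a site $x$ and a center $\xi$ with $\psi(x)\notin\{\xi,\Delta\}$. The site *desires* $\xi$ if it is unclaimed or is strictly nearer to $\xi$ than to $\psi(x)$. The center *covets* $x$ if it is unsated or its territory contains a site strictly farther from it than $x$. The allocation is *stable* if it never happens that $x$ desires $\xi$ and $\xi$ covets $x$.

The following three statements make up the main result of [5], where they are Theorems 1, 3 and 4.

THEOREM 1 (Existence). *Every discrete set $\Xi$ has a stable allocation of every appetite $\alpha\in[0,\infty]$.*

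Now take $\Xi$ to be random: the set of points of a locally finite simple point process whose law $\mathbf P$ is translation-invariant. Its intensity $\lambda$ is the expected number of centers in a unit cube.

THEOREM 2 (Almost sure uniqueness). *Let $\alpha\in(0,\infty)$. Almost surely, all stable allocations to $\Xi$ with appetite $\alpha$ agree $\mathcal L$-a.e. One of them can be selected as a measurable function of $\Xi$ that commutes with all isometries of $\mathbb R^d$.*

THEOREM 3 (Phases). *Suppose in addition that $\mathbf P$ is ergodic under translations and $\lambda\in(0,\infty)$. The following hold almost surely.*

(i) *For $\lambda\alpha<1$, every center is sated and the unclaimed sites have infinite volume.*

(ii) *For $\lambda\alpha=1$, every center is sated and the unclaimed sites form a null set.*

(iii) *For $\lambda\alpha>1$, some center is unsated and the unclaimed sites form a null set.*

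In [5], Theorem 2 carries the hypothesis $\lambda<\infty$, which we do not need. The first open problem of [5] asks whether uniqueness holds for every deterministic $\Xi$. Our method gives a partial answer at no extra cost.

THEOREM 4 (Uniqueness for most appetites). *For any discrete set $\Xi$, the stable allocation is $\mathcal L$-a.e. unique for all but countably many $\alpha\in(0,\infty)$.*

REMARKS. (i) Stability originates with Gale and Shapley [3]. Holroyd and Peres [6] adapted their algorithm to allocate Lebesgue measure; see also [7], Chapter 10. The proof of Theorem 2 in [5] runs two algorithms, one with sites applying and one with centers applying. Two inductions over the stages, followed by four optimality inequalities, place every stable allocation between the two outputs. Mass transport for the Palm process then shows that the outputs agree. Haji-Mirsadeghi and Khezeli [4] extended the two algorithms, and the optimality and uniqueness results, to random measures. We know of no earlier proof of Theorem 2 that avoids this pair of extremal allocations.

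(ii) Here an arbitrary stable allocation of appetite $\alpha$ is instead trapped between stable allocations of appetites $a<\alpha<b$. The gap in appetite makes the comparison (Lemma 7) a few lines long, and makes it valid however the allocations were obtained. So one construction suffices, and no optimality property of it is needed. This lemma and its use for uniqueness are the new ingredients. The monotonicity in $\alpha$ proved in [5], Proposition 22, concerns only the site-optimal allocation.

(iii) Several other ingredients are borrowed. Describing an allocation by one ball per center appears in [5], Lemma 27, and in [2]. It is the description by market-clearing cutoffs of Azevedo and Leshno [1], who also prove generic uniqueness for finitely many colleges. Our recursion (3) is the center-optimal algorithm of [5], rewritten in terms of the volumes of these balls. Lemma 8 and the proof of Theorem 3 follow the mass-transport arguments of [5], without Palm measures. Discrepancies are bounded by volumes of shells in [5], Lemma 12. Perturbing to obtain a strict inequality is a standard device in maximum principles for differential equations.

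(iv) No result from these papers is assumed below. We do not revisit the other theorems of [5], on recurrent configurations, the geometry of territories and tail bounds.

**2. Existence.** It is convenient to measure distance by volume. Let $\delta(x,y)$ be the volume of a ball of radius $|x-y|$; this is a strictly increasing function of $|x-y|$. For $t\in[0,\infty]$ put
$$B(\xi,t)=\{x\in\mathbb R^d:\delta(x,\xi)<t\},\qquad\text{so that}\qquad \mathcal LB(\xi,t)=t.$$
Let $W$ be the set of sites equidistant from some two centers. It is a countable union of hyperplanes, hence null.

A *cutoff* is a function $r:\Xi\to[0,\infty]$. Under $r$, the center $\xi$ *invites* the sites of $B(\xi,r(\xi))$. Let $\psi_r$ send each site $x\notin W$ to the nearest center that invites it, or to $\infty$ if there is none, and put $\psi_r=\Delta$ on $W$. Write
$$T_\xi(r)=\psi_r^{-1}(\xi),\qquad V_\xi(r)=\mathcal LT_\xi(r).$$
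Say that $r$ *clears at $\alpha$* if, for every center $\xi$,
$$V_\xi(r)\le\alpha,\qquad\text{with equality whenever } r(\xi)<\infty .$$

LEMMA 5 (Cutoffs). *If $r$ clears at $\alpha$, then $\psi_r$ is a stable allocation with appetite $\alpha$. Conversely, every stable allocation with appetite $\alpha$ agrees a.e. with $\psi_r$ for some $r$ that clears at $\alpha$.*

PROOF. Let $r$ clear at $\alpha$, so that $\psi_r$ is an allocation. If $x$ desires $\xi$, then $\xi$ does not invite $x$, so $r(\xi)\le\delta(x,\xi)<\infty$. Hence $\xi$ is sated and its whole territory is nearer to it than $x$. Thus $\xi$ does not covet $x$.

Conversely, let $\psi$ be stable. Put $r(\xi)=\sup\{\delta(x,\xi):\psi(x)=\xi\}$ if $\xi$ is sated (with $\sup\varnothing=0$), and $r(\xi)=\infty$ otherwise. Discard the null set consisting of $W$, $\psi^{-1}(\Delta)$ and the boundaries of the balls $B(\xi,r(\xi))$. A remaining site $x$, if claimed, is invited by $\psi(x)$. It is invited by no center that it desires, since such a center would covet it. Therefore $\psi(x)=\psi_r(x)$. In particular $V_\xi(r)=\mathcal L\psi^{-1}(\xi)$, so $r$ clears at $\alpha$. $\square$

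The next observation is the only fact about changing cutoffs that we need, apart from a passage to the limit. Inequalities between cutoffs are meant at every center.

LEMMA 6 (Keeping sites). *Let $r,s$ be cutoffs and $t\in[0,\infty]$, with $r\wedge t\le s$. For every center $\xi$,*
$$T_\xi(s)\cap B(\xi,r(\xi)\wedge t)\subseteq T_\xi(r).\tag{1}$$
*Consequently, if $s(\xi)<\infty$, then*
$$V_\xi(s)\le V_\xi(r)+s(\xi)-(r(\xi)\wedge t).\tag{2}$$

PROOF. A site $x$ in the left side of (1) is invited by $\xi$ under $r$. If a nearer center $\eta$ also invited it under $r$, then $\delta(x,\eta)<r(\eta)\wedge t\le s(\eta)$. So $\eta$ would invite $x$ under $s$, contradicting $x\in T_\xi(s)$. This proves (1). The rest of $T_\xi(s)$ lies in the shell $B(\xi,s(\xi))\setminus B(\xi,r(\xi)\wedge t)$, which gives (2). $\square$

PROOF OF THEOREM 1. By Lemma 5 it suffices to find a cutoff that clears at $\alpha$. For $\alpha=\infty$ take $r\equiv\infty$. For $\alpha<\infty$, let every center repeatedly enlarge its ball by the volume it lacks:
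$$r_0\equiv0,\qquad r_{n+1}(\xi)=r_n(\xi)+\alpha-V_\xi(r_n).\tag{3}$$
If $V_\xi(r_n)\le\alpha$ for all $\xi$, then $r_n\le r_{n+1}<\infty$, and (2) with $t=\infty$ gives $V_\xi(r_{n+1})\le\alpha$ for all $\xi$. By induction these inequalities hold for all $n$. So $r_n$ increases to a cutoff, which we call $\rho_\alpha$.

A center invites $x$ under $\rho_\alpha$ exactly when it does so under some $r_n$, and then it does so under all later ones. Hence, for each $x$, we have $\psi_{r_n}(x)=\psi_{\rho_\alpha}(x)$ for all large $n$. Fatou's lemma gives $V_\xi(\rho_\alpha)\le\alpha$. If $\rho_\alpha(\xi)<\infty$, then all the sets $T_\xi(r_n)$ lie in one ball of finite volume, and dominated convergence gives
$$\alpha-V_\xi(\rho_\alpha)=\lim_{n\to\infty}\,[r_{n+1}(\xi)-r_n(\xi)]=0.$$
Thus $\rho_\alpha$ clears at $\alpha$. $\square$

The construction uses only distances and volumes, so it commutes with isometries. It is also measurable. List the centers as $\xi_1,\xi_2,\dots$ by increasing norm, breaking ties lexicographically. If each $r_n(\xi_i)$ is a measurable function of $\Xi$, then the condition $x\in T_{\xi_i}(r_n)$ is expressed by countably many inequalities between measurable functions of $(\Xi,x)$. By Fubini's theorem, each $r_{n+1}(\xi_i)$ is then measurable. It follows that $\rho_\alpha(\xi_i)$ is measurable in $\Xi$, and $\psi_{\rho_\alpha}(x)$ is jointly measurable in $(\Xi,x)$.

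**3. Comparison.** In this section $\Xi$ is any discrete set.

LEMMA 7 (Maximum principle). *Let $0\le a<b<\infty$. If $r$ clears at $a$ and $s$ clears at $b$, then $r\le s$.*

PROOF. Suppose that $S=\{\xi\in\Xi:s(\xi)<r(\xi)\}$ is nonempty, and let $t=\inf_{\xi\in S}s(\xi)<\infty$. Then $r\wedge t\le s$, because $t\le s$ on $S$ and $r\le s$ off $S$. For $\xi\in S$ we have $t\le s(\xi)<r(\xi)$. In particular $s(\xi)$ is finite, and (2) gives
$$b=V_\xi(s)\le V_\xi(r)+s(\xi)-t\le a+s(\xi)-t.$$
Taking the infimum over $\xi\in S$ yields $b\le a$, a contradiction. $\square$

Thus $\rho_a$ is nondecreasing in $a$, and every cutoff $r$ that clears at $\alpha\in(0,\infty)$ satisfies
$$\rho_a\le r\le\rho_b\qquad\text{whenever } 0<a<\alpha<b<\infty.\tag{4}$$

PROOF OF THEOREM 4. Each of the countably many monotone functions $a\mapsto\rho_a(\xi)\in[0,\infty]$ has at most countably many discontinuities. If all are continuous at $\alpha$, then by (4) the only cutoff that clears at $\alpha$ is $\rho_\alpha$. Now apply Lemma 5. $\square$

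**4. Almost sure uniqueness.** Let $\Xi$ be as in Theorem 2. We use translation invariance to show that the two sides of (4) give the same allocation in the limit, at any prescribed $\alpha$. For a cutoff $r$ and a site $x$, define
$$f_r(x)=\min\{\delta(x,\xi):\xi\text{ invites }x\text{ under }r\},$$
with $\min\varnothing=\infty$. For $x\notin W$, this number determines $\psi_r(x)$. Increasing $r$ can only decrease $f_r$. We abbreviate $f_{\rho_a}$ to $f_a$, and write $Q_u=u+[0,1)^d$ for $u\in\mathbb Z^d$.

LEMMA 8 (Mass transport). *For $a\in(0,\infty)$ and $t\in(0,\infty]$,*
$$\mathbf P(f_a(0)<t)=\mathbf E\sum_{\xi\in\Xi\cap Q_0}\mathcal L[T_\xi(\rho_a)\cap B(\xi,t)].$$

PROOF. Put $m(u,v)=\mathbf E\mathcal L\{x\in Q_u:\psi_{\rho_a}(x)\in Q_v,\ f_a(x)<t\}$. Translation invariance gives $m(0,v)=m(-v,0)$. Sum this over $v\in\mathbb Z^d$. The left side becomes $\mathbf E\mathcal L\{x\in Q_0:f_a(x)<t\}$, which equals $\mathbf P(f_a(0)<t)$ by Fubini's theorem and invariance. The right side becomes the expectation in the statement. $\square$

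LEMMA 9 (Continuity in the appetite). *For $0<a<b<\infty$ and $t\in(0,\infty)$,*
$$\mathbf P(f_b(0)<t)\le\frac ba\,\mathbf P(f_a(0)<t).$$

PROOF. By Lemma 8 it is enough to check that every center satisfies
$$\mathcal L[T_\xi(\rho_b)\cap B(\xi,t)]\le\frac ba\,\mathcal L[T_\xi(\rho_a)\cap B(\xi,t)].$$
If $\rho_a(\xi)\ge t$, then, since $\rho_a\le\rho_b$, the set on the left is contained in the set on the right by (1). If $\rho_a(\xi)<t$, then $T_\xi(\rho_a)$ has volume $a$ and lies in $B(\xi,t)$. So the right side equals $b$, while the left side is at most $b$. $\square$

PROOF OF THEOREM 2. By Section 2, $\psi_{\rho_\alpha}$ is a stable allocation that is measurable and commutes with isometries. To prove uniqueness, form the monotone limits
$$f^-=\lim_{b\downarrow\alpha}f_b,\qquad f^+=\lim_{a\uparrow\alpha}f_a.$$
By (4),
$$f^-\le f_r\le f^+\qquad\text{for every cutoff $r$ that clears at $\alpha$.}\tag{5}$$
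Let $t\in(0,\infty)$ and $0<a<\alpha<b<\infty$. Since $f_b\le f^-\le f^+\le f_a$, Lemma 9 gives
$$\mathbf P\big(f^-(0)<t<f^+(0)\big)\le\mathbf P(f_b(0)<t)-\mathbf P(f_a(0)<t)\le\frac ba-1.$$
Letting $a,b\to\alpha$ shows that the left side is zero. Applying this to all positive rational $t$, we get $f^-(0)=f^+(0)$ a.s. By translation invariance and Fubini's theorem, almost surely $f^-=f^+$ a.e.

Fix a realization of $\Xi$ with this property. By (5), every $r$ that clears at $\alpha$ has $f_r=f_\alpha$ a.e., and hence $\psi_r=\psi_{\rho_\alpha}$ a.e. By Lemma 5, this accounts for all stable allocations with appetite $\alpha$. $\square$

**5. Phases.**

PROOF OF THEOREM 3. By Theorem 2 we may work with $\psi_{\rho_\alpha}$. Put
$$q=\mathbf P(f_\alpha(0)=\infty),\qquad u=\mathbf E\sum_{\xi\in\Xi\cap Q_0}[\alpha-V_\xi(\rho_\alpha)].$$
Both are nonnegative, and Lemma 8 with $t=\infty$ says that $1-q=\lambda\alpha-u$.

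If $u=0$, then by invariance all centers are sated a.s. If $u>0$, then an unsated center exists with positive probability, and so a.s. by ergodicity. Such a center has infinite cutoff and invites every site, so in this case $q=0$. At most one of $u,q$ is therefore positive, whence
$$u=\max(\lambda\alpha-1,0),\qquad q=\max(1-\lambda\alpha,0).$$
This proves the assertions about centers.

The volume of the unclaimed set is a translation-invariant random variable, so it is a.s. equal to its mean $\int_{\mathbb R^d}q\,dx$. This is $0$ if $q=0$ and $\infty$ if $q>0$, which proves the assertions about sites. $\square$

**Open problem.** Can the countable exceptional set in Theorem 4 be nonempty? This is what remains of the nonuniqueness problem of [5]. By (4), an example would require a jump in one of the functions $a\mapsto\rho_a(\xi)$.
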